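\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}_\varepsilon}
\newcommand{\F}{\mathcal{F}_\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\Lt}{\mathsf{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
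\DeclareMathOperator{\Ent}{Ent}

\title{Optimal Rates for Diffeomorphic Registration\\ with Sinkhorn Divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffeomorphic registration of two probability measures on $\R^d$ from $n$ samples, with a Sinkhorn divergence as the loss, is known to have an excess risk of order $n^{-1/2}$ when the vector fields and the cost have more than $d$ derivatives. We prove that one derivative is enough in every dimension, and that no estimator has a better rate. For $\C^2$ costs and $d>4$, we show that the worst-case rate is $\min\{n^{-2/d},\eps^{1-d/4}n^{-1/2}\}$ up to logarithmic factors, where $\eps$ is the entropic parameter. The optimal deformation itself cannot be estimated uniformly over the measures. However, after almost every small perturbation of the source measure it is unique, it is recovered at the rate $n^{-1/2}$, and the excess risk is of order $1/n$.
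\end{abstract}

\section{Introduction}

Diffeomorphic registration matches two shapes by the flow of a time-dependent vector field. The field minimizes the sum of a data-fidelity loss and a kinetic energy \citep{younes}. When the shapes are probability measures, the loss may be a maximum mean discrepancy (MMD) \citep{glaunes}, an entropic transportation cost \citep{feydy17}, or its debiased version, the Sinkhorn divergence \citep{feydy19}. In practice the measures are only known through samples, and one would like to know how much is lost by registering the samples instead.

De Lara, Gonz\'alez-Sanz and Loubes \citep[Theorem 5.2]{delara} gave the first answer for Sinkhorn divergences. They showed that the empirical minimizers converge along subsequences. They also bounded the expected excess risk by $A/\sqrt n$ under the condition $\min\{p,q\}>d$, where $p$ and $q$ are the orders of differentiability of the vector fields and of the ground cost. Their constant $A$ grows at least exponentially in $1/\eps$, and their theorem gives no rate for the deformation.

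This paper sharpens that theorem in three ways.
\begin{itemize}
\item The rate $n^{-1/2}$ holds for $p=q=1$ in every dimension, with a constant that is polynomial in $1/\eps$. For $q\geq2$ and $d>4$, the bound is $\min\{n^{-2/d},\eps^{1-d/4}n^{-1/2}\}$ up to a logarithm (Theorem~\ref{thm:upper}).
\item No estimator beats $n^{-1/2}$ at fixed $\eps$. For the quadratic cost, no estimator beats the joint rate in $(n,\eps)$ by more than logarithmic factors (Theorem~\ref{thm:lower}).
\item Uniformly consistent estimation of the optimal vector field is impossible. Yet when $p,q\geq2$, almost every perturbation of any given problem has a unique solution. The empirical minimizers converge to it at the rate $n^{-1/2}$, with an excess risk of order $1/n$ (Theorem~\ref{thm:fast}).
\end{itemize}
The upper bounds come from two entropy estimates. Flows of bounded energy form a much smaller class than a ball of $\C^p$, because the energy is a Hilbert norm. Entropic potentials that are $\eps$-close to a given one are, after exponentiation, mixtures of total mass $O(\eps^{-d/2})$ when $q\geq 2$.

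\paragraph{Related work}
Besides \citep{delara}, the closest statistical study of registration is \citep{pandey}, which bounds the matching error for an MMD loss. A Rademacher bound for the coordinates of bounded-energy flows is stated in \citep[Appendix B.4]{vialard}. We estimate covering numbers instead, which lets us compose the flows with a whole class of potentials.

Without any deformation, the sample complexity of entropic optimal transport has been studied in \citep{genevay,mena,chizat,rigollet,stromme,groppe,gns}. For arbitrary compactly supported marginals, the best parametric bounds we know of are $\eps^{-d/2}n^{-1/2}$ for Lipschitz costs \citep{stromme,gns} and $\eps^{-\lfloor d/2\rfloor}n^{-1/2}$ for the quadratic cost \citep{chizat}. The bound $n^{-2/d}$, uniform in $\eps$, is proved for semiconcave costs in \citep{groppe}. The factor $\eps^{1-d/4}$ therefore appears to be new even in that setting. The bounds of \citep{stromme,groppe,gns} also adapt to the intrinsic dimension, a question we do not consider. Our mass estimate is in the spirit of the density estimate of \citep{stromme}, and we combine it with Maurey's sampling argument \citep{pisier}.

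The stability of the potentials is known in several forms \citep{delbarrio,rigollet,carlier}, and we derive the one we need from the classical contraction argument \citep{franklin}. Obtaining fast rates from the uniform convergence of gradients is a standard strategy \citep{mei}. The link between regularity of the value function and uniqueness of the minimizer comes from optimal control. See \citep{bressan} for generic uniqueness, and \citep{cs,cjms} for improved rates on an open dense set in mean field control. Our second lower bound uses the moment-matching method \citep{cailow}; related lower bounds for Wasserstein distances appear in \citep{nwr,manole}.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:diffeo} describes the registration problem and bounds the entropy of the flows. Section~\ref{sec:ot} bounds the entropy of the potentials and records their stability. Section~\ref{sec:main} states the main results. Appendix~\ref{sec:background} collects standard tools, and Appendix~\ref{sec:proofs} contains the proofs.

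\section{Preliminaries and notations}\label{sec:prelim}

We begin with classes of functions, and then turn to measures. Throughout, $A$ and $c$ denote positive constants that may change from line to line.

\subsection{Classes of functions}

We write $|\cdot|$ for the Euclidean norm, $B_R$ for the closed centered ball of radius $R$, and $\osc f:=\sup f-\inf f$. The norm $\norm{f}_{p,\infty}$ is the largest uniform norm of the derivatives of $f$ of order at most $p$.

Let $\G$ be a class of scalar or vector-valued functions on a compact set. Denote by $N(\delta,\G,L^2(Q))$ the least number of $L^2(Q)$-balls of radius $\delta$, centered in $\G$, that cover $\G$. Allowing arbitrary centers only affects $\delta$ by a factor of two. The \emph{uniform entropy} of $\G$ is
\[
H(\delta,\G):=\sup_Q\log N(\delta,\G,L^2(Q)),
\]
where $Q$ ranges over all probability measures. We call $\G$ \emph{small} if it is uniformly bounded and $H(\delta,\G)\leq A\delta^{-\gamma}$ for some $A$, some $\gamma<2$ and all $\delta>0$.

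\subsection{Probability measures}

The set of probability measures on a compact set $K$ is $\Pb(K)$. We put $\mu(f):=\int f\dd\mu$ and $\norm{\mu-\nu}_\G:=\sup_{g\in\G}|\mu(g)-\nu(g)|$. The push-forward of $\mu$ by $\phi$ is $\phi_\sharp\mu$. The Wasserstein distances are $W_1$ and $W_2$, and $\Ent(\mu)$ is the Shannon entropy of a finitely supported measure.

\section{Diffeomorphic measure transportation}\label{sec:diffeo}

This section recalls the framework of \citep{younes,delara} and gives our first entropy estimate.

\subsection{Flows and their entropy}

\begin{assumption}\label{hyp:V}
For some $p\geq1$, $V$ is a Hilbert space of $\C^p$ vector fields on $\R^d$ that vanish at infinity together with their derivatives up to order $p$. Moreover, $\norm{w}_{p,\infty}\leq c_V\norm{w}_V$ for all $w\in V$.
\end{assumption}

Let $L^2_V:=L^2([0,1],V)$, with norm $\norm{\cdot}$. Each $v\in L^2_V$ generates diffeomorphisms $\phi^v_t$ through
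\[
\phi^v_t(x)=x+\int_0^tv_s(\phi^v_s(x))\dd s.
\]
We have $|\phi_t^v(x)-x|\leq c_V\norm v$. If $v^k\to v$ weakly, then $\phi_1^{v^k}\to\phi_1^v$ locally uniformly \citep[Chapter 8]{younes}.

For $d\geq2$, a ball of $\C^1$ is not a small class. The flows nevertheless are. We state this in a form that also covers linearized flows.

\begin{proposition}[Entropy of the flows]\label{prop:flows}
Let $W$ be a separable Hilbert space. Let $w\mapsto X_w$ be a linear map from $W$ to vector fields on $\R^k$ such that $X_w$ is bounded by $c_W\norm w_W$ and is $c_W\norm w_W$-Lipschitz. Fix $M>0$ and a compact set $Z\subset\R^k$. Let $\Phi$ be the class of restrictions to $Z$ of the time-one maps of
\[
\dot z=X_{w_t}(z),\qquad \int_0^1\norm{w_t}_W^2\dd t\leq M^2.
\]
Then for every $\gamma>\frac{2(k+2)}{k+4}$ there is $A=A(\gamma;(Z,k);c_W;M)$ such that $H(\delta,\Phi)\leq A\delta^{-\gamma}$ for all $\delta>0$. In particular, $\Phi$ is small.
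\end{proposition}

\subsection{Population and empirical problems}

Let $\X\subset\R^d$ be compact, let $\alpha,\beta\in\Pb(\X)$, and let $\lambda>0$. Let $\alpha_n$ and $\beta_n$ be the empirical measures of two independent samples of size $n$. With $S_\eps$ the Sinkhorn divergence defined below, the two objectives are
\[
J(v):=S_\eps({\phi_1^v}_\sharp\alpha,\beta)+\lambda\norm v^2,\qquad
J_n(v):=S_\eps({\phi_1^v}_\sharp\alpha_n,\beta_n)+\lambda\norm v^2.
\]
Under Assumptions~\ref{hyp:V} and~\ref{hyp:C}, the fidelity terms are weakly continuous in $v$ and both objectives have minimizers \citep[Proposition 5.1]{delara}. We write $\mathcal V^*$ for the set of minimizers of $J$, and $v^n$ for any measurable choice of a minimizer of $J_n$. The \emph{excess risk} of $v$ is
\[
\Ex(v):=J(v)-\min J.
\]

\section{Entropic optimal transport}\label{sec:ot}

We first recall the dual description of Sinkhorn divergences, and then study the class of all potentials. In this section $K\subset\R^d$ is a closed ball.

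\subsection{Sinkhorn divergences and their potentials}

\begin{assumption}\label{hyp:C}
For some $q\geq1$, the cost $C\in\C^q(\R^d\times\R^d,\R^+)$ is symmetric, and $e^{-C/\eps}$ is a positive universal kernel on every compact set.
\end{assumption}

For $\mu,\nu\in\Pb(K)$, set
\[
\T(\mu,\nu):=\min_{\pi}\ \pi(C)+\eps\,\mathrm{KL}(\pi|\mu\otimes\nu),\qquad
S_\eps(\mu,\nu):=\T(\mu,\nu)-\tfrac12\T(\mu,\mu)-\tfrac12\T(\nu,\nu),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. By \citep[Theorem 1]{feydy19}, $S_\eps(\mu,\nu)\geq0$, with equality only if $\mu=\nu$. Define
\[
\Lt_\nu g(x):=-\eps\log\int e^{(g(y)-C(x,y))/\eps}\dd\nu(y),\qquad
\F:=\{\Lt_\rho0\mid\rho\in\Pb(K)\}.
\]
Every function $\Lt_\nu g$ differs by a constant from an element of $\F$. The functions in $\F$ are bounded and Lipschitz on $K$, uniformly in $\eps$.

Duality \citep{feydy19} gives $\T(\mu,\nu)=\max_g\{\mu(\Lt_\nu g)+\nu(g)\}$. It also gives potentials $f_{\mu\nu},f_{\nu\mu}\in\F$, unique up to constants, such that $f_{\mu\nu}=\Lt_\nu f_{\nu\mu}$ and $f_{\nu\mu}=\Lt_\mu f_{\mu\nu}$ up to constants. The maximum is attained at $g=f_{\nu\mu}$. Using the maximizer of one problem in another yields
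\begin{equation}\label{eq:sandwich}
(\mu'-\mu)(f_{\mu\nu})\leq\T(\mu',\nu)-\T(\mu,\nu)\leq(\mu'-\mu)(f_{\mu'\nu}).
\end{equation}
Consequently,
\begin{equation}\label{eq:ipm}
|S_\eps(\mu',\nu')-S_\eps(\mu,\nu)|\leq2\norm{\mu'-\mu}_{\F}+2\norm{\nu'-\nu}_{\F}.
\end{equation}

\subsection{Entropy and stability of the potentials}

Put $d_q:=d/\min\{q,2\}$. The first bound below is known \citep{groppe}. The second one, which concerns the scales below $\eps$, is responsible for the sharp exponent.

\begin{proposition}[Entropy of the potentials]\label{prop:potentials}
There is $A=A((K,d);(C,q))$ such that, for all $\eps\in(0,1]$ and $\delta>0$,
\[
H(\delta,\F)\leq A\delta^{-d_q}
\qquad\text{and}\qquad
\int_0^\eps\sqrt{H(\delta,\F)}\dd\delta\leq A\,\eps^{1-d_q/2}\log^{3/2}(e/\eps).
\]
\end{proposition}

For the fast rates we keep $\eps$ fixed. Let $\G$ be the class of the functions
\[
y\mapsto e^{(g(y)-C(x,y))/\eps}\quad\text{and}\quad y\mapsto\partial_{x_i}C(x,y)\,e^{(g(y)-C(x,y))/\eps},
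\qquad g\in\F,\ x\in K,\ 1\leq i\leq d.
\]

\begin{lemma}[Stability of the potentials]\label{lm:stability}
Let $q\geq2$. There is $A=A((K,d);C;\eps)$ such that the following hold on $K$.
\begin{itemize}
\item[(i)] The classes $\F$, $\nabla\F$ and $\G$ are small and uniformly Lipschitz.
\item[(ii)] $\norm{\nabla f_{\mu\nu}-\nabla f_{\mu'\nu'}}_\infty\leq A(\norm{\mu-\mu'}_\G+\norm{\nu-\nu'}_\G)$, and the same holds with $W_1$ in place of $\norm{\cdot}_\G$.
\item[(iii)] With $\Psi_{\mu\nu}:=f_{\mu\nu}-f_{\mu\mu}$,
\[
|S_\eps(\mu',\nu)-S_\eps(\mu,\nu)-(\mu'-\mu)(\Psi_{\mu\nu})|\leq A\,W_1(\mu,\mu')^2.
\]
\end{itemize}
\end{lemma}

\section{Main results}\label{sec:main}

Assumptions~\ref{hyp:V} and~\ref{hyp:C} are in force from now on. Set
\[
\bar C:=\max_{\X\times\X}C,\qquad M:=\sqrt{(\bar C+1)/\lambda},\qquad \B:=\{v\in L^2_V\mid\norm v\leq M\}.
\]
Since $J(0)\leq\bar C$, we have $\Ex(v)\geq\lambda\norm v^2-\bar C>1$ outside $\B$. The same holds for $J_n$, so $\B$ contains all the minimizers. We take for $K$ a ball containing the $2c_VM$-neighborhood of $\X$. Neither $M$ nor $K$ depends on $\eps$.

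Our first theorem removes the condition $\min\{p,q\}>d$. Define
\[
r_{n,\eps}:=\begin{cases}
n^{-1/2}&\text{if }d_q<2,\\
n^{-1/2}\min\{\log(en),\ \log^{3/2}(e/\eps)\}&\text{if }d_q=2,\\
\min\{n^{-1/d_q},\ \eps^{1-d_q/2}\log^{3/2}(e/\eps)\,n^{-1/2}\}&\text{if }d_q>2.
\end{cases}
\]

\begin{theorem}[Rate of the excess risk]\label{thm:upper}
Let $d,p,q\geq1$. There is $A=A(\lambda;(\X,d);(C,q);c_V)$ such that the following hold for all $\alpha,\beta\in\Pb(\X)$, $n\geq1$ and $\eps\in(0,1]$.
\begin{itemize}
\item[(i)] $\E\big[\sup_{v\in\B}|J_n(v)-J(v)|\big]\leq A\,r_{n,\eps}$ and $\E[\Ex(v^n)]\leq A\,r_{n,\eps}$.
\item[(ii)] For every $u>0$, we have $\Ex(v^n)\leq A(r_{n,\eps}+\sqrt{u/n})$ with probability at least $1-e^{-u}$.
\end{itemize}
\end{theorem}

The case $\eps>1$ reduces to $\eps=1$ on dividing $J$ by $\eps$. Thus, at any fixed $\eps$, the rate is $n^{-1/2}$ under the very hypotheses that \citep{delara} uses for consistency. The proof also gives $\E|\T(\alpha_n,\beta_n)-\T(\alpha,\beta)|\leq A\,r_{n,\eps}$.

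We next show that these rates are optimal. An \emph{estimator} $\hat v$ is any measurable function of the two samples with values in $L^2_V$. The minimax excess risk is
\[
\mathcal R_{n,\eps}:=\inf_{\hat v}\sup_{\alpha,\beta\in\Pb(\X)}\E[\Ex(\hat v)].
\]

\begin{theorem}[Minimax lower bounds]\label{thm:lower}
\leavevmode
\begin{itemize}
\item[(i)] Let $d\geq1$, $p,q\geq2$ and $\eps>0$. Suppose that some closed ball $B\subset\X$ contains two points $y_1\neq y_2$ such that $w\mapsto(w(y_1),w(y_2))$ maps $V$ onto $\R^{2d}$. Then for every small enough $\lambda$ there is $c>0$ such that, for all $n$,
\[
\mathcal R_{n,\eps}\geq\frac c{\sqrt n}\qquad\text{and}\qquad\inf_{\hat v}\sup_{\alpha,\beta\in\Pb(\X)}\E[\dist(\hat v,\mathcal V^*)]\geq c.
\]
\item[(ii)] Let $d\geq4$, $\X=B_2$, $C(x,y)=|x-y|^2$ and $\lambda>0$. There are a space $V$ satisfying Assumption~\ref{hyp:V} for every $p$, and a constant $c>0$, such that for all $n\geq1/c$ and $\eps\leq c$,
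\[
\mathcal R_{n,\eps}\geq c\,(\log n)^{1-d/2}\min\{n^{-2/d},\ \eps^{1-d/4}n^{-1/2}\}.
\]
\end{itemize}
\end{theorem}

The condition on $V$ in (i) holds for every strictly positive definite kernel, for instance the Gaussian one. Item (ii) matches Theorem~\ref{thm:upper} up to a power of $\log n$.

The hard instances in (i) depend on $n$ and have two distant near-minimizers. For a fixed pair the situation is better. We call $(\alpha,\beta)$ \emph{nondegenerate} if there are $v^*\in L^2_V$ and $c_*>0$ such that
\[
\Ex(v)\geq c_*\norm{v-v^*}^2\qquad\text{for all }v\in L^2_V.
\]
In that case $\mathcal V^*=\{v^*\}$.

\begin{theorem}[Rate of the optimal deformations]\label{thm:fast}
Let $d\geq1$, $p,q\geq2$, $\eps,\lambda>0$ and $\alpha,\beta\in\Pb(\X)$.
\begin{itemize}
\item[(i)] We always have $\E[\Ex(v^n)]=o(n^{-1/2})$.
\item[(ii)] If $(\alpha,\beta)$ is nondegenerate then, for some $A=A(\lambda;(\X,d);C;\eps;c_V)$ and all $n$,
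\[
\E[\Ex(v^n)]\leq\frac A{c_*n},\qquad\E\big[\norm{v^n-v^*}^2\big]\leq\frac A{c_*^2n},
\]
\[
\E\Big[\sup_{t\in[0,1]}\big\{\norm{\phi_t^{v^n}-\phi_t^{v^*}}_\infty^2+\norm{(\phi_t^{v^n})^{-1}-(\phi_t^{v^*})^{-1}}_\infty^2\big\}\Big]\leq\frac A{c_*^2n}.
\]
\item[(iii)] Let $(e_j)$ be a finite or countable family of continuous vector fields on $\X$ whose span is dense in $L^2(\alpha,\R^d)$, with $\sum_j\norm{e_j}_\infty\leq1$. Let the $t_j$ be independent and uniform on $[-1,1]$. Then, almost surely, the pair $\big((I+\sum_jt_je_j)_\sharp\alpha,\ \beta\big)$ is nondegenerate.
\end{itemize}
\end{theorem}

In (iii), the $e_j$ may be chosen so that $I+\sum_jt_je_j$ is a diffeomorphism, as close to the identity as desired in any $\C^k$ norm. Item (ii) then applies on a slightly larger domain. If $\alpha$ has finitely many atoms, (iii) gives nondegeneracy for Lebesgue-almost every position of these atoms. Items (i) and (ii) rest on the following result, which needs no assumption on the pair.

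\begin{proposition}[Uniform consistency of the gradients]\label{prop:grad}
If $p,q\geq2$, then $J$ and $J_n$ are differentiable on $L^2_V$, and
\[
Z_n:=\sup_{v\in\B}\norm{\nabla J_n(v)-\nabla J(v)}
\]
satisfies $\E[Z_n^2]\leq A/n$ with $A=A(\lambda;(\X,d);C;\eps;c_V)$.
\end{proposition}

\begin{remark}
Some restriction on $\lambda$ is needed in Theorem~\ref{thm:lower}(i). By Lemma~\ref{lm:momentum}, the gradient of the fidelity term is Lipschitz on balls, uniformly in $(\alpha,\beta)$. For large $\lambda$, all pairs are therefore nondegenerate with a common constant $c_*$, and $\mathcal R_{n,\eps}=O(1/n)$.
\end{remark}

\section{Conclusion}

At fixed $\eps$, the worst-case excess risk of Sinkhorn-driven registration is of order $n^{-1/2}$ in every dimension. For generic data it is at most of order $1/n$, and the deformation converges at the parametric rate. Some questions remain open. Our bounds in $(n,\eps)$ differ by logarithmic factors. The matching lower bound concerns the quadratic cost and a specially constructed space $V$, and we have not shown that the exponent of $\eps$ is optimal for $q=1$. Finally, we made no attempt to optimize the dependence on $\lambda$, nor the dependence on $\eps$ in Theorem~\ref{thm:fast}.

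\appendix

\section{Preliminary results}\label{sec:background}

\subsection{Empirical processes}

We use four standard facts. All the classes below consist of continuous functions on a compact set.

\begin{itemize}
\item[(E1)] If $\mathcal H$ is bounded by $b$ and $\mu_n$ is an empirical measure of $\mu$, then for every $a\geq0$,
\[
\big(\E\norm{\mu_n-\mu}_{\mathcal H}^2\big)^{1/2}\leq A\Big(a+\frac b{\sqrt n}+\frac1{\sqrt n}\int_a^{\infty}\sqrt{H(\delta,\mathcal H)}\dd\delta\Big),
\]
where $A$ is universal and the integrand vanishes for $\delta\geq2b$. This is Dudley's bound \citep[Theorem 5.22]{wainwright}, combined with symmetrization and the bounded differences inequality. For a small class the right side is $O(n^{-1/2})$ at $a=0$.

\item[(E2)] On a ball of $\R^d$, a uniformly bounded and uniformly Lipschitz class has entropy $O(\delta^{-d})$ for the uniform norm. If its elements are also convex, the entropy is $O(\delta^{-d/2})$ \citep[Theorem 2.7.1 and Corollary 2.7.10]{vw}.

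\item[(E3)] If $\mathcal H$ is bounded by $1$ and $N(\delta,\mathcal H,L^2(Q))\leq A_0\delta^{-d}$ for all $Q$ and $\delta<1$, then its closed convex hull has uniform entropy at most $A(A_0,d)\,\delta^{-2d/(d+2)}$ \citep[Theorem 2.6.9]{vw}.

\item[(E4)] If the elements of $\mathcal H$ are $L$-Lipschitz and those of $\Phi$ map into their domain, then
\[
H((1+L)\delta,\mathcal H\circ\Phi)\leq H(\delta,\mathcal H)+H(\delta,\Phi).
\]
Indeed, cover $\Phi$ in $L^2(Q)$, and for each center $\phi$ cover $\mathcal H$ in $L^2(\phi_\sharp Q)$. Similarly, a Lipschitz function of finitely many small classes is small.
\end{itemize}

We also use Le Cam's two-point inequality. If two nonnegative losses of an estimator always sum to at least $a$, then their expectations under two laws at total variation distance at most $1/2$ sum to at least $a/2$.

\subsection{Derivatives of the flows}

Let $p\geq2$. The following estimates result from Gr\"onwall's lemma applied to the flow equation and its derivatives; see \citep[Chapter 8]{younes}. They are uniform over $t\in[0,1]$, $x\in\R^d$, and $u,v,v+h$ in a fixed ball of $L^2_V$.

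\begin{itemize}
\item[(F1)] The maps $D\phi_t^v$, $(D\phi_t^v)^{-1}$ and $D^2\phi_t^v$ are bounded.
\item[(F2)] Replacing $v$ by $u$ changes each of $\phi_t^v$, $(\phi_t^v)^{-1}$, $D\phi_t^v$ and $(D\phi_t^v)^{-1}$ by at most $A\int_0^t\norm{u_s-v_s}_V\dd s$.
\item[(F3)] We have $|\phi_1^{v+h}-\phi_1^v-\zeta_1^{v,h}|\leq A\norm h^2$. Here $\zeta^{v,h}$ solves $\dot\zeta_t=Dv_t(\phi_t^v)\zeta_t+h_t(\phi_t^v)$ with $\zeta_0=0$, so that
\[
\zeta_1^{v,h}=D\phi_1^v\int_0^1(D\phi_t^v)^{-1}h_t(\phi_t^v)\dd t.
\]
\end{itemize}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Entropy bounds and the excess risk}

\begin{proof}[Proof of Proposition~\ref{prop:flows}]
Reparametrizing time proportionally to $\int_0^t(\norm{w_s}_W+M)\dd s$ does not change the time-one map. We may thus restrict ourselves to controls with $\norm{w_t}_W\leq2M$ for almost every $t$. Put $b:=2c_WM$. The corresponding flows $\psi^w_t$ move points by at most $b$ and are $e^b$-Lipschitz.

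Fix $Q\in\Pb(Z)$ and put $\omega:=64b^2$. Let $|\cdot|_\Theta$ be the $L^2$ norm for the measure
\[
\Theta:=e^{-2\omega t}(\mathrm dt+\delta_1)\otimes Q\qquad\text{on }[0,1]\times Z,
\]
which has mass at most $2$. Write $\mathcal Ia(t,z):=\int_0^ta(s,z)\dd s$. By the Cauchy--Schwarz inequality,
\[
|\mathcal Ia(t,z)|^2\leq\frac{e^{2\omega t}}{2\omega}\int_0^1e^{-2\omega s}|a(s,z)|^2\dd s,
\]
and hence
\begin{equation}\label{eq:volterra}
b\,|\mathcal Ia|_\Theta\leq\tfrac18|a|_\Theta.
\end{equation}

\emph{Step 1: a linear problem.} Fix a control $u$. Define $T_u:L^2([0,1],W)\to L^2(\Theta,\R^k)$ by
\[
T_uw(t,z):=\int_0^tX_{w_s}(\psi^u_s(z))\dd s.
\]
The evaluation $E_{t,z}:w\mapsto T_uw(t,z)$ has rank at most $k$ and norm at most $c_W$. Moreover,
\[
\norm{E_{t,z}-E_{t',z'}}\leq c_W|t-t'|^{1/2}+c_We^b|z-z'|.
\]
Partition $[0,1]\times Z$ into $O(h^{-k-2})$ cells on which $|t-t'|\leq h^2$ and $|z-z'|\leq h$, and freeze $(t,z)$ on each cell. This gives an operator of rank $O(h^{-k-2})$ at \emph{Hilbert--Schmidt} distance $O(h)$ from $T_u$. The $j$-th singular value of an operator is at most $j^{-1/2}$ times its Hilbert--Schmidt norm. Choosing $h$ so that the rank is at most $j$, we get
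\[
\sigma_{2j}(T_u)\leq Aj^{-1/2-1/(k+2)}=Aj^{-1/\gamma_0},\qquad\gamma_0:=\frac{2(k+2)}{k+4}.
\]
Let $r\leq3b$. The image under $T_u$ of the ball of radius $2M$ lies within $r/16$ of a ball of bounded radius in a subspace of dimension $O(r^{-\gamma_0})$. By a volume argument, it is covered by $\exp(Ar^{-\gamma})$ sets of diameter $r/4$. The constant does not depend on $u$ or $Q$.

\emph{Step 2: halving the diameter.} Let $\mathcal U$ be a set of controls whose flows form a set of $|\cdot|_\Theta$-diameter at most $r$, and pick $u\in\mathcal U$. For $w,w'\in\mathcal U$,
\[
\psi^w-\psi^{w'}=T_u(w-w')+\mathcal I\big[X_w(\psi^w)-X_w(\psi^u)\big]-\mathcal I\big[X_{w'}(\psi^{w'})-X_{w'}(\psi^u)\big].
\]
The fields are $b$-Lipschitz, so \eqref{eq:volterra} gives $|\psi^w-\psi^{w'}|_\Theta\leq|T_u(w-w')|_\Theta+r/4$. By Step 1, $\mathcal U$ splits into $\exp(Ar^{-\gamma})$ subsets whose flows have diameter at most $r/2$.

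The set of all flows has diameter at most $3b$. Iterating and summing a geometric series, we cover it by $\exp(A\delta^{-\gamma})$ sets of diameter $\delta$. It remains to note that $\norm{\psi_1^w-\psi_1^{w'}}_{L^2(Q)}\leq e^\omega|\psi^w-\psi^{w'}|_\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:potentials}]
Let $L\geq1$ bound the first derivatives of $C$ on $K\times K$. If $q\geq2$, let $\Lambda\geq1$ bound the second derivatives. Every $f\in\F$ is $L$-Lipschitz. If $q\geq2$, the Hessian of $f$ is an average of Hessians of $C(\cdot,y)$ minus a positive semidefinite matrix, so $\Lambda|x|^2/2-f(x)$ is convex. By (E2), $\F$ has entropy at most $A\delta^{-d_q}$ for the uniform norm. This proves the first claim.

Put $N:=\eps^{-d_q}$. We can cover $\F$ by $e^{AN}$ uniform balls of radius $\eps$. Fix one of them, with center $\bar f\in\F$. Let
\[
\bar g(y):=\min_{x\in K}\{C(x,y)-\bar f(x)\},\qquad
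k_y(x):=e^{(\bar f(x)+\bar g(y)-C(x,y))/\eps}\in(0,1],
\]
and let $x_y$ attain the minimum. If $f=\Lt_{\rho_0}0$ belongs to the ball, then
\[
u_f:=e^{(\bar f-f)/\eps}=\int k_y\dd\rho(y),\qquad\rho:=e^{-\bar g/\eps}\rho_0,\qquad e^{-1}\leq u_f\leq e.
\]
In particular, $|f-f'|\leq e\eps|u_f-u_{f'}|$ for $f,f'$ in the ball.

\emph{Step 1: the mass of $\rho$ is at most $AN$.} For $y,y'\in K$, the sum of the two nonnegative numbers $-\eps\log k_y(x_{y'})$ and $-\eps\log k_{y'}(x_y)$ is
\[
\Delta(y,y')=C(x_{y'},y)-C(x_{y'},y')+C(x_y,y')-C(x_y,y).
\]
We always have $\Delta(y,y')\leq2L|y-y'|$. If $q\geq2$, we use Minty's parametrization $w_y:=2\Lambda y-\nabla_2C(x_y,y)$, which ranges over a bounded set. Taylor's formula gives
\[
\Delta(y,y')\leq(w_y-w_{y'})\cdot(y-y')-\Lambda|y-y'|^2\leq\frac{|w_y-w_{y'}|^2}{4\Lambda}.
\]
Take a net of the points $y$ at scale $\eps/(2L)$ if $q=1$, and a net of the points $w_y$ at scale $2\sqrt{\Lambda\eps}$ if $q\geq2$. In both cases we obtain at most $AN$ points $y'$ such that every $y\in K$ satisfies $\Delta(y,y')\leq\eps$ for one of them. Thus the sets $\{y\mid k_y(x_{y'})\geq e^{-1}\}$ cover $K$. Each has $\rho$-measure at most $e\,u_f(x_{y'})\leq e^2$. Hence $\rho(K)\leq m_0:=AN$.

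\emph{Step 2: covering the mixtures.} Fix $Q\in\Pb(K)$ and $\eta\in(0,1]$. Let $Y_1,\dots,Y_m$ be independent. Each is distributed according to $\rho/m_0$ on $K$, and equals an extra symbol $\dagger$ with the remaining probability. Put $k_\dagger:=0$. Since $k_y^2\leq k_y$,
\[
\E\Big\lVert\frac{m_0}m\sum_{i=1}^mk_{Y_i}-u_f\Big\rVert_{L^2(Q)}^2\leq\frac{m_0}m\int u_f\dd Q\leq\frac{em_0}m.
\]
For $m=\lceil em_0/\eta^2\rceil$, some realization is within $\eta$ of $u_f$. We have $\norm{k_y-k_{y'}}_\infty\leq2L|y-y'|/\eps$, so rounding the $Y_i$ to a net of mesh $\eps\eta/(2Lm_0)$ costs at most another $\eta$. Counting the rounded sums, the class $\{u_f\}$ has uniform entropy at most $AN\eta^{-2}\log(e/(\eps\eta))$ at scale $\eta$.

We need a second bound for very small $\eta$. The class $\{\eps k_y\}_{y\in K}\cup\{0\}$ satisfies the hypothesis of (E3) with $A_0$ independent of $\eps$, and $\eps u_f/m_0$ lies in its closed convex hull. Altogether,
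\[
H(\eps\eta,\F)\leq AN+A\min\Big\{\frac N{\eta^2}\log\frac e{\eps\eta},\ \Big(\frac N{\eps\eta}\Big)^{2d/(d+2)}\Big\}.
\]
Use the second term of the minimum for $\eta\leq\eta_0:=(\eps/N)^{d/2}$. Its square root has a bounded integral over $(0,\eta_0)$. Use the first term on $(\eta_0,1)$, noting that $\log(1/\eta_0)\leq A\log(e/\eps)$. We obtain
\[
\int_0^1\sqrt{H(\eps\eta,\F)}\dd\eta\leq A\sqrt N\log^{3/2}(e/\eps),
\]
which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Phi:=\{\phi_1^v|_\X\mid v\in\B\}$. By \eqref{eq:ipm},
\[
\sup_{v\in\B}|J_n(v)-J(v)|\leq U_n:=2\norm{\alpha_n-\alpha}_{\F\circ\Phi}+2\norm{\beta_n-\beta}_{\F}.
\]
Proposition~\ref{prop:flows} and (E4) give $H(\delta,\F\circ\Phi)\leq H(\delta/A,\F)+A\delta^{-\gamma}$ with $\gamma<2$. In (E1), the second term contributes $An^{-1/2}\leq Ar_{n,\eps}$.

For the first term we use Proposition~\ref{prop:potentials}. If $d_q<2$, take $a=0$ and use the first bound of that proposition. If $d_q\geq2$, the choice $a=n^{-1/d_q}$ and the same bound give the first term of the minimum in $r_{n,\eps}$. The choice $a=0$, with the integral split at the scale $\eps$, gives the second term. Hence $\E[U_n]\leq Ar_{n,\eps}$.

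Since $\B$ contains $v^n$ and $\mathcal V^*$, we have $\Ex(v^n)\leq2U_n$, which proves (i). Changing one of the $2n$ observations changes $U_n$ by at most $A/n$, with $A$ independent of $\eps$. The bounded differences inequality gives (ii).
\end{proof}

\subsection{Gradients and fast rates}

In this subsection $p,q\geq2$, and constants may depend on $\eps$.

\begin{proof}[Proof of Lemma~\ref{lm:stability}]
(i) The functions $e^{-C(\cdot,y)/\eps}$ and $\partial_{x_i}C(\cdot,y)e^{-C(\cdot,y)/\eps}$ depend on $y\in K$ in a Lipschitz way for the uniform norm. By (E3), their mixtures form small classes. The elements of $\F$ and $\nabla\F$ are logarithms and ratios of such mixtures, with the relevant terms bounded away from zero. So $\F$ and $\nabla\F$ are small. The class $\G$ is small because it consists of products of elements of small classes. The Lipschitz bounds follow by differentiation.

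(ii) Let $g_t:=g+t(g'-g)$. Then $\frac{\mathrm d}{\mathrm dt}\Lt_\nu g_t(x)=-\pi_{t,x}(g'-g)$, where $\pi_{t,x}$ is the probability measure proportional to $e^{(g_t-C(x,\cdot))/\eps}\nu$. Let $\pi_t$ be the probability measure proportional to $e^{g_t/\eps}\nu$, and put $\theta:=\exp(-\max_{K\times K}C/\eps)$. Then $\pi_{t,x}\geq\theta\pi_t$ for all $x\in K$. Therefore
\[
\osc(\Lt_\nu g-\Lt_\nu g')\leq(1-\theta)\osc(g-g').
\]
Moreover, $\norm{\Lt_\nu g-\Lt_{\nu'}g}_\infty\leq A\norm{\nu-\nu'}_\G$ for $g\in\F$. Now take $f=f_{\mu\nu}$, $g=f_{\nu\mu}$, $f'=f_{\mu'\nu'}$ and $g'=f_{\nu'\mu'}$. We get
\begin{align*}
\osc(f-f')&\leq(1-\theta)\osc(g-g')+A\norm{\nu-\nu'}_\G,\\
\osc(g-g')&\leq(1-\theta)\osc(f-f')+A\norm{\mu-\mu'}_\G.
\end{align*}
Adding these inequalities bounds $\osc(g-g')$ by $A(\norm{\mu-\mu'}_\G+\norm{\nu-\nu'}_\G)$. Finally,
\[
\nabla f(x)=\frac{\int\nabla_1C(x,y)\,e^{(g(y)-C(x,y))/\eps}\dd\nu(y)}{\int e^{(g(y)-C(x,y))/\eps}\dd\nu(y)}.
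\]
This changes by at most $A\norm{\nu-\nu'}_\G$ when $\nu$ is replaced by $\nu'$, and by at most $A\osc(g-g')$ when $g$ is replaced by $g'$. The version with $W_1$ follows because $\G$ is uniformly Lipschitz.

(iii) By \eqref{eq:sandwich} and (ii), $\T(\mu',\nu)-\T(\mu,\nu)=(\mu'-\mu)(f_{\mu\nu})+O(W_1(\mu,\mu')^2)$. Changing one argument at a time, we get in the same way $\T(\mu',\mu')-\T(\mu,\mu)=2(\mu'-\mu)(f_{\mu\mu})+O(W_1(\mu,\mu')^2)$.
\end{proof}

For $\norm v\leq2M$, put $\mu_v:={\phi_1^v}_\sharp\alpha$, and define on $\X$
\[
\psi_v:=\Psi_{\mu_v\beta}\circ\phi_1^v,\qquad P^v:=\nabla\psi_v.
\]
The field $P^v$ plays the role of the initial momentum in geodesic shooting. Define $\M^v:L^2(\alpha,\R^d)\to L^2_V$ by
\[
\langle(\M^vP)_t,w\rangle_V:=\int P\cdot(D\phi_t^v)^{-1}w(\phi_t^v)\dd\alpha,\qquad w\in V.
\]
The adjoint of $\M^v$ has uniformly bounded point evaluations. So $\M^v$ is Hilbert--Schmidt, and in particular compact.

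\begin{lemma}[Control by the initial momentum]\label{lm:momentum}
The following hold uniformly in $\alpha,\beta\in\Pb(\X)$.
\begin{itemize}
\item[(i)] We have $\nabla J(v)=2\lambda v+\M^vP^v$. On the ball of radius $2M$, the maps $v\mapsto P^v\in\C(\X,\R^d)$ and $v\mapsto\M^vP^v$ are bounded and Lipschitz.
\item[(ii)] For $v^*\in\mathcal V^*$ and $v\in\B$,
\[
\norm{v-v^*}\leq A\Big(\sqrt{\Ex(v)}+\norm{\M^{v^*}(P^v-P^{v^*})}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lm:stability}(iii) and (F3) show that the fidelity term is differentiable, with derivative
\begin{equation}\label{eq:derivative}
h\mapsto\alpha\big(\nabla\Psi_{\mu_v\beta}(\phi_1^v)\cdot\zeta_1^{v,h}\big)=\langle\M^vP^v,h\rangle.
\end{equation}
The same argument applies on any ball of $L^2_V$ after enlarging $K$. We have $P^v=(D\phi_1^v)^\top\nabla\Psi_{\mu_v\beta}(\phi_1^v)$, which is bounded and Lipschitz in $v$ by (F1), (F2) and Lemma~\ref{lm:stability}. Also, (F1) and (F2) give
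\begin{equation}\label{eq:causal}
\norm{(\M^uP-\M^vP)_t}_V\leq A\norm P_{L^2(\alpha)}\int_0^t\norm{u_s-v_s}_V\dd s.
\end{equation}
This proves (i). Since $\nabla J(v^*)=0$,
\[
2\lambda(v-v^*)=R-(\M^v-\M^{v^*})P^v,\qquad R:=\nabla J(v)-\M^{v^*}(P^v-P^{v^*}).
\]
By \eqref{eq:causal},
\[
2\lambda\norm{v_t-v_t^*}_V\leq\norm{R_t}_V+A\int_0^t\norm{v_s-v_s^*}_V\dd s.
\]
Gr\"onwall's lemma yields $\norm{v-v^*}\leq A\norm R$. Finally, by (i), a gradient step of a small fixed step size from $v\in\B$ decreases $J$ by at least $c\norm{\nabla J(v)}^2$. Hence $\norm{\nabla J(v)}^2\leq A\Ex(v)$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Let $v\in\B$ and $\norm h\leq1$. Write $\phi=\phi_1^v$, $\zeta=\zeta_1^{v,h}$, $\Psi=\Psi_{\phi_\sharp\alpha,\beta}$ and $\Psi_n=\Psi_{\phi_\sharp\alpha_n,\beta_n}$. By \eqref{eq:derivative},
\[
\langle\nabla J_n(v)-\nabla J(v),h\rangle=\alpha_n\big((\nabla\Psi_n-\nabla\Psi)(\phi)\cdot\zeta\big)+(\alpha_n-\alpha)\big(\nabla\Psi(\phi)\cdot\zeta\big).
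\]
The maps $\zeta$ are uniformly bounded, so Lemma~\ref{lm:stability}(ii) gives
\[
Z_n\leq A\big(\norm{\alpha_n-\alpha}_{\G\circ\Phi}+\norm{\beta_n-\beta}_\G+\norm{\alpha_n-\alpha}_{\mathcal H}\big).
\]
Here $\Phi$ is as in the proof of Theorem~\ref{thm:upper}, and
\[
\mathcal H:=\{\nabla f(\phi_1^v)\cdot\zeta_1^{v,h}\mid f\in\F,\ v\in\B,\ \norm h\leq1\}.
\]
Let $\chi$ be a smooth compactly supported function equal to one on a ball containing all the values $\zeta_t^{v,h}(x)$. Then $(\phi_1^v(x),\zeta_1^{v,h}(x))$ is the image of $(x,0)$ under the time-one flow on $\R^{2d}$ of
\[
X_{(v_t,h_t)}(x,z):=\big(v_t(x),\ \chi(z)Dv_t(x)z+h_t(x)\big).
\]
Because $p\geq2$, Proposition~\ref{prop:flows} applies with $W=V\times V$. Together with Lemma~\ref{lm:stability}(i) and (E4), it shows that $\G$, $\G\circ\Phi$ and $\mathcal H$ are small. We conclude with (E1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
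For every $v^*\in\mathcal V^*$, the optimality of $v^n$ and the convexity of $\B$ give
\begin{equation}\label{eq:basic}
\Ex(v^n)\leq(J-J_n)(v^n)-(J-J_n)(v^*)\leq Z_n\norm{v^n-v^*}.
\end{equation}

(i) Every minimizing sequence of $J$ has a subsequence converging weakly to a minimizer. The fidelity term is weakly continuous, so the norms converge too, and the convergence is strong. By \eqref{eq:basic}, $\Ex(v^n)\leq2MZ_n\to0$ in probability. Hence $\dist(v^n,\mathcal V^*)\to0$ in probability, and in $L^2$ because it is bounded. Apply the Cauchy--Schwarz inequality to \eqref{eq:basic} and use Proposition~\ref{prop:grad}.

(ii) Nondegeneracy and \eqref{eq:basic} give $\norm{v^n-v^*}\leq Z_n/c_*$ and $\Ex(v^n)\leq Z_n^2/c_*$. Conclude with Proposition~\ref{prop:grad} and (F2).

(iii) We define $M$, $\B$ and $K$ from a ball containing the $2$-neighborhood of $\X$. For a sequence $t=(t_j)$, put $\xi_t:=\sum_jt_je_j$ and $\alpha^t:=(I+\xi_t)_\sharp\alpha$. Let $J^t$ be the objective of $(\alpha^t,\beta)$, and let $m(t):=\min J^t$, a continuous function of $t$. Write $t+\tau1_j$ for the sequence whose $j$-th entry is increased by $\tau$. The fields $P^v$ are uniformly Lipschitz in space. So Lemma~\ref{lm:stability}(iii) gives, uniformly over $v\in\B$ and $|\tau|\leq1$,
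\begin{equation}\label{eq:expansion}
J^{t+\tau1_j}(v)=J^t(v)+\tau\ell_j(v)+O(\tau^2),\qquad\ell_j(v):=\int P^v(x+\xi_t(x))\cdot e_j(x)\dd\alpha(x),
\end{equation}
where $P^v$ refers to the pair $(\alpha^t,\beta)$.

Evaluating \eqref{eq:expansion} at a minimizer of $J^t$ shows that $m(t+\tau1_j)+m(t-\tau1_j)-2m(t)\leq A\tau^2$. Thus $m$ is semiconcave in each variable. A semiconcave function of one variable has a second-order expansion at almost every point. By Fubini's theorem, for almost every $t$ there are finite constants $A_j$ such that
\begin{equation}\label{eq:twice}
m(t+\tau1_j)+m(t-\tau1_j)\geq2m(t)-A_j\tau^2\qquad\text{for all }j\text{ and all }|\tau|\leq1.
\end{equation}
Fix such a $t$. From now on $\Ex$, $P^v$ and $\M^v$ refer to $(\alpha^t,\beta)$, and $v^*$ is a minimizer of $J^t$. For $v\in\B$, bound the left side of \eqref{eq:twice} by $J^{t+\tau1_j}(v)+J^{t-\tau1_j}(v^*)$. With \eqref{eq:expansion}, this gives
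\[
|\tau|\,|\ell_j(v)-\ell_j(v^*)|\leq\Ex(v)+(A_j+A)\tau^2.
\]
Since $\Ex$ is bounded on $\B$, optimizing in $\tau$ yields $|\ell_j(v)-\ell_j(v^*)|\leq A_j'\sqrt{\Ex(v)}$.

The map $U:P\mapsto P\circ(I+\xi_t)$ is an isometry from $L^2(\alpha^t,\R^d)$ into $L^2(\alpha,\R^d)$. Hence the vectors $U^*e_j$ span a dense subspace of $L^2(\alpha^t,\R^d)$, and $\ell_j(v)=\langle P^v,U^*e_j\rangle$. Because $\M^{v^*}$ is compact, for every $\eta>0$ there are $N$ and $A_\eta$ such that
\[
\norm{\M^{v^*}P}\leq\eta\norm P_{L^2(\alpha^t)}+A_\eta\sum_{j\leq N}|\langle P,U^*e_j\rangle|\qquad\text{for all }P.
\]
Apply this to $P=P^v-P^{v^*}$. Both parts of Lemma~\ref{lm:momentum} then give
\[
\norm{v-v^*}\leq A\eta\norm{v-v^*}+A_\eta'\sqrt{\Ex(v)},
\]
with $A$ independent of $\eta$. Taking $\eta=1/(2A)$ proves quadratic growth on $\B$. Outside $\B$, it follows from $\Ex(v)\geq\lambda\norm v^2-\bar C\geq\lambda\norm v^2/(\bar C+1)$ and $\norm{v-v^*}\leq2\norm v$.
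\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
\emph{Step 1: a pair with two minimizers.} For $a,\varsigma\in[0,1]$, put $x_a:=y_1+a(y_2-y_1)$ and
\[
\beta:=\tfrac12(\delta_{y_1}+\delta_{y_2}),\qquad
\alpha_{a,\varsigma}:=\tfrac{1-\varsigma}2(\delta_{y_1}+\delta_{x_a})+\varsigma\,\mathrm{Unif}(B).
\]
For $z=(z_1,z_2)$, let $\varrho(z):=\max_i|z_i-y_i|$. Define $\varrho_a(v):=\varrho(\phi_1^v(y_1),\phi_1^v(x_a))$.

The evaluation map $w\mapsto(w(z_1),w(z_2))$ depends continuously on $z$ in operator norm. So there is $0<\eta<|y_1-y_2|/2$ such that it has a continuous family of right inverses on $\{\varrho\leq\eta\}$. Moving along straight lines, any $z$ in this set can be steered to $(y_1,y_2)$ by a field in $L^2_V$ of norm at most a constant $\ell$. By compactness and definiteness,
\[
s_0:=\min_{\varrho(z)=\eta}S_\eps\big(\tfrac12(\delta_{z_1}+\delta_{z_2}),\beta\big)>0.
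\]
Suppose that a minimizer $v$ for $(\alpha_{a,0},\beta)$ has $\varrho_a(v)=\eta$. Follow $v$ by the steering field, and share the time interval in proportion to the two norms. The result matches $\beta$ exactly and has norm at most $\norm v+\ell$. Since $\lambda\norm v^2\leq\bar C$, the optimality of $v$ implies
\[
s_0\leq\lambda(\norm v+\ell)^2-\lambda\norm v^2\leq2\ell\sqrt{\lambda\bar C}+\lambda\ell^2.
\]
This fails for small $\lambda$. Fix such a $\lambda$.

Consider the set of triples $(a,\varsigma,v)$ such that $v$ is a minimizer for $(\alpha_{a,\varsigma},\beta)$. By \eqref{eq:ipm}, the objective is continuous in $(a,\varsigma)$ uniformly on $\B$, and it is weakly lower semicontinuous in $v$. Hence this set is compact when $\B$ carries the weak topology, and $\varrho_a(v)$ is continuous on it. At $(a,\varsigma)=(1,0)$ the only minimizer is $0$, and $\varrho_1(0)=0$.

We can therefore fix $\varsigma>0$ so small that no minimizer has $\varrho_a(v)=\eta$ for any $a$, and that the minimizers at $a=1$ have $\varrho_1(v)<\eta$. At $a=0$, every $v$ has $\varrho_0(v)\geq|y_1-y_2|/2>\eta$. The set of $a$ admitting a minimizer with $\varrho_a\leq\eta$ and the set of $a$ admitting one with $\varrho_a\geq\eta$ are thus closed and nonempty. They cover $[0,1]$, so they intersect. We obtain a measure $\alpha$ with support $B$ such that $(\alpha,\beta)$ has two distinct minimizers $u$ and $u'$.

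\emph{Step 2: tilting the source.} By Lemma~\ref{lm:momentum}(ii), $P^u\neq P^{u'}$ in $L^2(\alpha)$. So $\psi_{u'}-\psi_u$ is not constant on $B$. Let $g$ be this function minus its $\alpha$-mean, and put $\sigma^2:=\alpha(g^2)>0$.

For small $\tau>0$, let $\alpha^\pm:=(1\pm\tau g)\alpha$, with objectives $J^\pm$ and excess risks $\Ex^\pm$. By Lemma~\ref{lm:stability}(iii), uniformly on $\B$,
\[
J^\pm(v)=J(v)\pm\tau\alpha(g\psi_v)+O(\tau^2).
\]
On the one hand,
\[
\min J^++\min J^-\leq J^+(u)+J^-(u')\leq2\min J-\tau\sigma^2+A\tau^2.
\]
On the other hand, $|\alpha(g(\psi_v-\psi_{v'}))|\leq A\norm{v-v'}$ by Lemma~\ref{lm:momentum}(i), because $g$ is centered and $B$ is convex. Hence, for small $\tau$ and all $v,v'\in\B$,
\[
\Ex^+(v)+\Ex^-(v')\geq\tau\sigma^2/2-A\tau\norm{v-v'}.
\]
Taking $v=v'$ gives $\Ex^+(v)+\Ex^-(v)\geq\tau\sigma^2/2$. This also holds outside $\B$, where both terms exceed one. Taking for $v$ and $v'$ minimizers of $J^+$ and $J^-$ shows that the two sets of minimizers are at distance at least $\sigma^2/(2A)$.

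Finally, $\chi^2(\alpha^+|\alpha^-)\leq A\tau^2$. For $\tau=c/\sqrt n$ with $c$ small, the laws of the samples are at total variation distance at most $1/2$. Le Cam's inequality gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Constants depend only on $d$ and $\lambda$. Let $b_1,b_2$ be the first two basis vectors, and write $\kappa[b]$ for the translate of a measure $\kappa$ by $b$.

\emph{Step 1: a one-parameter problem.} Let $w_0$ be a smooth compactly supported field that vanishes at the origin and equals $b_2$ within distance $1/2$ of the segment $b_1+[-M,M]b_2$. Take $V:=\R w_0$ with $\norm{w_0}_V=1$. If $v_t=\vartheta_tw_0$, then $\phi_1^v$ is the flow of $w_0$ at time $\theta:=\int_0^1\vartheta_t\dd t$. Moreover $\norm v\geq|\theta|$, with equality for constant $\vartheta$. Therefore
\[
\Ex(v)\geq j(\theta)-\min j,\qquad j(\theta):=S_\eps(\alpha^\theta,\beta)+\lambda\theta^2,
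\]
where $\alpha^\theta$ is the image of $\alpha$ under that flow. We only use pairs of the form
\[
\alpha=\tfrac12\kappa[b_1]+\tfrac12\delta_0,\qquad\beta=\tfrac12\kappa^+[b_2]+\tfrac12\kappa^-[-b_2].
\]
Here $\kappa,\kappa^\pm\in\Pb(B_{2r})$, and $r\leq1/4$ is a small constant. The measure $\kappa$ is finitely supported and invariant under the reflection that reverses $b_2$, and $\eps\Ent(\alpha)\leq r$. For $|\theta|\leq M$ we have $\alpha^\theta=\frac12\kappa[b_1+\theta b_2]+\frac12\delta_0$, and $\alpha^{-\theta}$ is the mirror image of $\alpha^\theta$.

For any $\nu$, we have $W_2^2(\alpha^\theta,\nu)\leq\T(\alpha^\theta,\nu)\leq W_2^2(\alpha^\theta,\nu)+\eps\Ent(\alpha)$. Replacing $\kappa$ and $\kappa^\pm$ by $\delta_0$ in the computation of $W_2^2$, we find, for $|\theta|\leq M$,
\[
j(\theta)+\tfrac12\T(\beta,\beta)=1+\tfrac12(1-|\theta|)^2+\lambda\theta^2+O(r).
\]
The main term is minimal at $|\theta|=\theta_0:=1/(1+2\lambda)\leq M$. Thus, for small $r$, there is $c_0>0$ such that
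\begin{equation}\label{eq:window}
j(\theta)-\min j\geq c_0\qquad\text{unless }\theta_0/2\leq|\theta|\leq M.
\end{equation}

\emph{Step 2: the bound $n^{-1/2}$.} Take $\kappa=\delta_0$ and $\kappa^+=\kappa^-=\nu[tb_2]$, where $|t|\leq r$ and $\nu$ has a radial density supported in $B_r$ with a smooth square root. Expanding the quadratic cost shows that the corresponding objective is $j_t(\theta)=j_0(\theta)-t\theta+t^2$ for $|\theta|\leq M$, where $j_0$ is even. By \eqref{eq:window}, any $\theta$ with $t\theta\leq0$ has excess risk at least $\min\{c_0,|t|\theta_0\}$.

The targets with parameters $t$ and $-t$ are at Hellinger distance $O(|t|)$. Le Cam's inequality with $t=\pm c/\sqrt n$ gives $\mathcal R_{n,\eps}\geq cn^{-1/2}$ for $\eps\leq c$. This proves the claim when $\eps\log^2n$ exceeds any fixed constant. From now on, $\eps\log^2n$ is smaller than a suitable constant.

\emph{Step 3: a grid.} Consider a centered cubic grid in $B_r$ with an even number of points per side, $4N$ points in total, and spacing $h\asymp N^{-1/d}$. Here $N_0\leq N\leq n$, where $N_0$ is a large constant. Split the grid into $N$ squares of side $h$ parallel to $(b_1,b_2)$.

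For $\tau\in[-1,1]^N$, let $\kappa_\tau$ give the masses $(1\pm\tau_i)/(4N)$ to the vertices of the $i$-th square, with signs alternating around the square. All the $\kappa_\tau$ are centered and have the same second moment $m_2$. Take $\kappa=\kappa_0$ and $\kappa^\pm=\kappa_{\tau^\pm}$, and put
\[
s_\pm:=\frac1{4N}\sum_{i=1}^N|\tau_i^\pm|.
\]
We claim that if $s_+\geq n^{-2}$, $h^2\geq5\eps\log n$ and $\theta_0/2\leq\theta\leq M$, then
\begin{equation}\label{eq:gap}
j(\theta)-j(-\theta)\geq h^2(s_+-s_-)-5\eps s_+\log n.
\end{equation}

To each point of the support of $\beta$ assign a partner, by $\mathsf x(b_2+z):=b_1+\theta b_2+z$ and $\mathsf x(-b_2+z):=0$. For a coupling $\pi$ of $\alpha^\theta$ and $\beta$, let $(X,Y)\sim\pi$ and $s(\pi):=\mathbb P(X\neq\mathsf x(Y))$. The total variation distance between $\mathsf x_\sharp\beta$ and $\alpha^\theta$ is $s_+$, so $s(\pi)\geq s_+$. Let us check that
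\begin{equation}\label{eq:cost}
\pi(C)\geq\Gamma+h^2s(\pi),\qquad\Gamma:=1+\tfrac12(1-\theta)^2+\tfrac12m_2.
\end{equation}
If $\pi$ sends all the mass of the origin to the lower grid, this follows by expanding the squares, since the grid measures are centered and distinct grid points are at distance at least $h$.

Otherwise, some mass $\omega$ goes from the origin to points $y$ of the upper grid. The same mass then goes from points $x\neq0$ to points $y'$ of the lower grid. Exchange these destinations. Per unit of mass, the cost decreases by $2x\cdot(y-y')=4\theta+O(r)\geq\theta_0\geq2h^2$, provided $r$ is small. The quantity $s(\pi)$ changes by at most $2\omega$. This proves \eqref{eq:cost}. Moving mass along the sides of the squares gives equality in \eqref{eq:cost} with $s(\pi)=s_+$.

Next, $\mathrm{KL}(\pi|\alpha^\theta\otimes\beta)=\Ent(\alpha)-\Ent(X|Y)$. By Fano's inequality, for large $n$,
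\[
\Ent(X|Y)\leq s(\pi)\log\frac{8eN}{s(\pi)}\leq5s(\pi)\log n.
\]
Therefore $\T(\alpha^\theta,\beta)\geq\Gamma+\eps\Ent(\alpha)+s_+(h^2-5\eps\log n)$. For $-\theta$, the roles of the two grids are exchanged, and the coupling that achieves equality gives $\T(\alpha^{-\theta},\beta)\leq\Gamma+\eps\Ent(\alpha)+h^2s_-$. The other terms of $j$ are even in $\theta$, so \eqref{eq:gap} follows. The same statement holds with all signs exchanged.

\emph{Step 4: two priors.} For every $k\geq1$ there are $\nu_0,\nu_1\in\Pb([-1,1])$ with the same moments up to order $k$ and with $\int|t|\dd(\nu_1-\nu_0)\geq c_1/k$, where $c_1>0$ is universal. This is \citep[Lemma 1]{cailow}, together with Bernstein's theorem on the polynomial approximation of $|t|$. Put
\[
k:=\lceil2\log_2(16N)\rceil,\qquad a:=\sqrt{N/n}.
\]
Under the prior $\Pi_+$, all the coordinates are independent, with $\tau_i^+/a\sim\nu_1$ and $\tau_i^-/a\sim\nu_0$. Under $\Pi_-$, the roles of $\nu_0$ and $\nu_1$ are exchanged.

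We first compare the laws of the data. The source sample has the same law under both priors. So do the squares visited by the target sample, which are independent and uniform among $2N$ squares. Given these visits, different squares are independent. In a square visited $l$ times, the only information on its parameter lies in the signs $\sigma\in\{\pm1\}^l$ of the visited vertices. Their density with respect to the uniform law is $\int\prod_{i\leq l}(1+at\sigma_i)\dd\nu(t)$, with $\nu=\nu_0$ or $\nu=\nu_1$.

By orthogonality of the monomials in $\sigma$, the squared $L^2$ distance between these two densities is at most $4\sum_{i>k}\binom li a^{2i}$. Since $\E\binom li\leq(n/(2N))^i$, its expectation is at most $4\cdot2^{-k}$. Summing over the squares, the laws of the data under $\Pi_+$ and $\Pi_-$ are at total variation distance at most $2N2^{-k/2}\leq1/8$.

Under $\Pi_+$, the variable $s_+-s_-$ has mean at least $ac_1/(4k)$ and standard deviation at most $a/(4\sqrt N)$. If $N_0$ is large, it exceeds $ac_1/(8k)$ with probability at least $7/8$. On this event $n^{-2}\leq s_+\leq a/4$ for large $n$. Suppose that
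\begin{equation}\label{eq:constraint}
\eps\log^2n\leq c_2h^2
\end{equation}
with $c_2$ small. Then \eqref{eq:window} and \eqref{eq:gap} show that, on this event, every $\theta\geq0$ has excess risk at least $c\,h^2a/\log n$. The same holds under $\Pi_-$ for every $\theta\leq0$.

Any estimator falls in the bad half-line with probability at least $7/16$ under one of the two priors. It then incurs the above excess risk with probability at least $5/16$. Hence
\[
\mathcal R_{n,\eps}\geq c\,\frac{N^{1/2-2/d}}{\sqrt n\,\log n}.
\]
We finally choose $N$ as large as $N\leq n$ and \eqref{eq:constraint} allow, that is, $N\asymp\min\{n,(\eps\log^2n)^{-d/2}\}$. This exceeds $N_0$ because $n$ is large and $\eps\log^2n$ is small. Substituting it in the last display gives the claim.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bressan} A. Bressan and K. T. Nguyen. Generic properties of first order mean field games. arXiv:2210.14643, 2022.

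\bibitem{cailow} T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Annals of Statistics}, 39:1012--1041, 2011.

\bibitem{cjms} P. Cardaliaguet, J. Jackson, N. Mimikos-Stamatopoulos, and P. E. Souganidis. Sharp convergence rates for mean field control in the region of strong regularity. arXiv:2312.11373, 2023.

\bibitem{cs} P. Cardaliaguet and P. E. Souganidis. Regularity of the value function and quantitative propagation of chaos for mean field control problems. arXiv:2204.01314, 2022.

\bibitem{carlier} G. Carlier, L. Chizat, and M. Laborde. Displacement smoothness of entropic optimal transport. \emph{ESAIM: Control, Optimisation and Calculus of Variations}, 30, 2024.

\bibitem{chizat} L. Chizat, P. Roussillon, F. L\'eger, F.-X. Vialard, and G. Peyr\'e. Faster Wasserstein distance estimation with the Sinkhorn divergence. \emph{NeurIPS}, 2020.

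\bibitem{delara} L. De Lara, A. Gonz\'alez-Sanz, and J.-M. Loubes. Diffeomorphic registration using Sinkhorn divergences. \emph{SIAM Journal on Imaging Sciences}, 16:250--279, 2023. arXiv:2206.13948.

\bibitem{delbarrio} E. del Barrio, A. Gonz\'alez-Sanz, J.-M. Loubes, and J. Niles-Weed. An improved central limit theorem and fast convergence rates for entropic transportation costs. \emph{SIAM Journal on Mathematics of Data Science}, 5, 2023.

\bibitem{feydy17} J. Feydy, B. Charlier, F.-X. Vialard, and G. Peyr\'e. Optimal transport for diffeomorphic registration. \emph{MICCAI}, 2017.

\bibitem{feydy19} J. Feydy, T. S\'ejourn\'e, F.-X. Vialard, S. Amari, A. Trouv\'e, and G. Peyr\'e. Interpolating between optimal transport and MMD using Sinkhorn divergences. \emph{AISTATS}, 2019.

\bibitem{franklin} J. Franklin and J. Lorenz. On the scaling of multidimensional matrices. \emph{Linear Algebra and its Applications}, 114/115:717--735, 1989.

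\bibitem{genevay} A. Genevay, L. Chizat, F. Bach, M. Cuturi, and G. Peyr\'e. Sample complexity of Sinkhorn divergences. \emph{AISTATS}, 2019.

\bibitem{glaunes} J. Glaun\`es, A. Trouv\'e, and L. Younes. Diffeomorphic matching of distributions: a new approach for unlabelled point-sets and sub-manifolds matching. \emph{CVPR}, 2004.

\bibitem{gns} A. Gonz\'alez-Sanz, M. Nutz, and A. J. Stromme. Finite-sample bounds for regularized optimal transport. arXiv:2606.25947, 2026.

\bibitem{groppe} M. Groppe and S. Hundrieser. Lower complexity adaptation for empirical entropic optimal transport. \emph{Journal of Machine Learning Research}, 25, 2024. arXiv:2306.13580.

\bibitem{manole} T. Manole and J. Niles-Weed. Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Annals of Applied Probability}, 34, 2024.

\bibitem{mei} S. Mei, Y. Bai, and A. Montanari. The landscape of empirical risk for nonconvex losses. \emph{Annals of Statistics}, 46, 2018.

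\bibitem{mena} G. Mena and J. Niles-Weed. Statistical bounds for entropic optimal transport: sample complexity and the central limit theorem. \emph{NeurIPS}, 2019.

\bibitem{nwr} J. Niles-Weed and P. Rigollet. Estimation of Wasserstein distances in the spiked transport model. \emph{Bernoulli}, 28, 2022.

\bibitem{pandey} B. Pandey, B. Hosseini, P. Batlle, and H. Owhadi. Diffeomorphic measure matching with kernels for generative modeling. arXiv:2402.08077, 2024.

\bibitem{pisier} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, \'Ecole Polytechnique, 1980--1981.

\bibitem{rigollet} P. Rigollet and A. J. Stromme. On the sample complexity of entropic optimal transport. \emph{Annals of Statistics}, 53, 2025.

\bibitem{stromme} A. J. Stromme. Minimum intrinsic dimension scaling for entropic optimal transport. arXiv preprint, 2023.

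\bibitem{vw} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{vialard} F.-X. Vialard, R. Kwitt, S. Wei, and M. Niethammer. A shooting formulation of deep learning. \emph{NeurIPS}, 2020. arXiv:2006.10330.

\bibitem{wainwright} M. J. Wainwright. \emph{High-Dimensional Statistics: A Non-Asymptotic Viewpoint}. Cambridge University Press, 2019.

\bibitem{younes} L. Younes. \emph{Shapes and Diffeomorphisms}. Springer, 2010.

\end{thebibliography}

\end{document}
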